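\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\title{\Large\bf The Least Dissipation of a Molecular Motor with Finite Chemical Reaction Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A motor protein that obeys coupled diffusion equations and moves with velocity $v$ produces entropy at a rate of at least $v^2/D$. This bound ignores the time taken by the chemistry. In this article we find the exact least dissipation when the rate of leaving each chemical state is at most $k$. The optimization runs over all periodic potentials, all position-dependent rates and any number of states, and the answer holds at every velocity and opposing load. It shows that the best possible Stokes efficiency on a track of period $L$ is $\cos^2\omega$, where $(\pi-\omega)/\sin\omega=\pi/2+\sqrt{kL^2/2D}$. The exact least dissipation for a given number of states and a given mean number of reactions per unit time is also obtained.
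\end{abstract}

\section{Introduction}

A motor protein pays for its movement with the free energy of ATP. Part of the payment goes to friction against the surrounding water. Another part is due because a periodic track cannot push the protein forever: to keep moving it must change its chemical state, and a reaction that proceeds at finite speed produces entropy. We ask how small the sum of the two can be.

We use the model that goes back to Huxley \cite{Hu}, in the form analyzed by Qian \cite{Q} (see also \cite{JAP}), with $m\ge2$ chemical states. Energies are in units of $k_BT$. The density $P_i(x,t)$ of the motor in state $i$ satisfies
\begin{equation}
\frac{\partial P_i}{\partial t}=-\frac{\partial J_i}{\partial x}+\sum_{j\ne i}(k_{ji}P_j-k_{ij}P_i),
\qquad
J_i=-D_i\left(\frac{\partial P_i}{\partial x}+(U_i'+F)P_i\right).
\label{model}
\end{equation}
The potentials $U_i$ are $C^2$, the rates $k_{ij}\ge0$ are continuous, and all have period $L$. The constant $F\ge0$ is an opposing load, and $0<D_i\le D$. We assume that every state can be reached from every other. There is then a unique normalized periodic steady-state, and it is positive. A \emph{motor} will mean such a system in its steady-state. Integrals without limits are over one period.

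Let $a_{ij}=k_{ij}P_i$ be the one-way reaction fluxes. The velocity, and the \emph{activity} or mean number of reactions per unit time, are
\[
v=\sum_i\int J_i\,dx,\qquad A=\sum_{i\ne j}\int a_{ij}\,dx .
\]
The entropy production rate is
\begin{equation}
\sigma=\sum_i\int\frac{J_i^2}{D_iP_i}\,dx+\frac12\sum_{i\ne j}\int\Psi(a_{ij},a_{ji})\,dx,
\qquad \Psi(a,b)=(a-b)\log\frac ab .
\label{epr}
\end{equation}
We set $\Psi(0,0)=0$ and $\Psi(a,0)=\Psi(0,a)=\infty$ for $a>0$. The function $\Psi$ is convex and homogeneous of degree one, so it is subadditive: merging fluxes can only lower it. The chemical power supplied to the motor is $\sigma+Fv$ \cite{Q}.

Qian showed for diffusion on a ring that
\begin{equation}
\sigma\ge v^2/D,
\label{jensen}
\end{equation}
and identified equality with maximal efficiency. For Eqn. (\ref{model}) the same bound follows from the Cauchy--Schwarz inequality. It says that the \emph{Stokes efficiency} $\eta=v^2/(D\sigma)$ is at most one \cite{WO}. No property of the reactions enters Eqn. (\ref{jensen}). Suppose now that their speed is limited:
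\begin{equation}
\sum_{j\ne i}k_{ij}(x)\le k\qquad\text{for all $i$ and $x$}.
\label{cap}
\end{equation}
For $\tau>0$ put $\mu(\tau)=k(\cosh\tau-1)$, and let $\lambda(\tau)>2\sqrt{\mu/D}$ be the root of
\begin{equation}
\int_0^\tau\frac{(1+\cosh s)\,ds}{\lambda-2\sqrt{k(\cosh\tau-\cosh s)/D}}=L .
\label{lambda}
\end{equation}
The root exists and is unique, since the integral decreases from $\infty$ to $0$ on this range of $\lambda$. We shall prove three statements.

\medskip\noindent
{\bf(I)} {\it Fix $D$, $L$, $k$ and $F\ge0$. Every motor satisfying Eqn. (\ref{cap}) has $v<kL$. For $0<v<kL$, the infimum of $\sigma$ over all such motors with velocity $v$, with any number of states, is}
\begin{equation}
\Sigma(v)=\max_{\tau>0}\,\{\lambda(\tau)v-\mu(\tau)\}.
\label{Sigma}
\end{equation}
{\it It does not depend on $F$ and is not attained. Hence the best thermodynamic efficiency at load $F$ and velocity $v$ is $Fv/(Fv+\Sigma(v))$.}

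\medskip\noindent
{\bf(II)} {\it The supremum of the Stokes efficiency over these motors, with $v>0$, is $\cos^2\omega$, where $\omega\in(0,\pi/2)$ solves}
\begin{equation}
\frac{\pi-\omega}{\sin\omega}=\frac\pi2+\sqrt{\frac{kL^2}{2D}} .
\label{omega}
\end{equation}
{\it At $F=0$ the supremum is the same among motors driven by a single fuel.}

\medskip\noindent
{\bf(III)} {\it Drop Eqn. (\ref{cap}), fix $m$, and let $\ell=(m-1)L/m$. Every $m$-state motor with activity at most $A$ has $v\le\ell A$. For $0<v<\ell A$ and every $F\ge0$, the infimum of $\sigma$ over those with velocity $v$ is}
\begin{equation}
\frac{v^2}{D}+\frac{2v}{\ell}\artanh\frac{v}{\ell A}.
\label{act}
\end{equation}

Here ``a single fuel'' refers to Hill's condition \cite{Hi}. There is a constant $\Delta\mu$ such that each reaction pathway from $i$ to $j$ has $\log(k_{ij}/k_{ji})=U_i-U_j+n\Delta\mu$, where the integer $n$ counts the fuel molecules it consumes. Parallel pathways contribute separately to Eqn. (\ref{epr}). By subadditivity, all our lower bounds remain valid for them.

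Many later papers have developed Eqn. (\ref{jensen}). Der\'enyi, Bier and Astumian \cite{DBA} and Wang and Oster \cite{WO} made it the basis of a definition of efficiency. Dechant and Sasa \cite{DS} and Leighton and Sivak \cite{LS} extended it to general Langevin systems, and it is now often called the Jensen bound. Recent work bounds the excess over $v^2/D$ from above \cite{GH} or minimizes it within given families of potentials \cite{AD}. Tu and Cao \cite{TC} studied the design of motors under realistic constraints. The closest result to (II) is that of Zhang \cite{Zh}. He proved $\eta<1$ for Eqn. (\ref{model}) without a uniform gap, and he obtained an explicit gap for a tightly coupled model with a continuous chemical coordinate. The uncertainty relation gives bounds of a different kind, which require the variance of the displacement \cite{PBS}.

For pure jump processes, bounds involving the activity and the function $\artanh$ are known \cite{De,VVH,VS}, and we use the convexity argument behind them in Section 4. They do not by themselves bound the velocity in Eqn. (\ref{model}), because a reaction does not displace the motor. Section 2 supplies the missing link. The test function used there follows the Hamilton--Jacobi duality of optimal transport \cite{BB,AMM}. The use of shifted potentials with high, narrow barriers in Section 3 follows earlier designs of efficient ratchets \cite{Ma}. To our knowledge, the exact optima (I)--(III) are new.

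\section{Entropy Production with Finite Reaction Rates}

\subsection{A consequence of periodicity}

Divide the expression for $J_i$ by $D_iP_i$ and integrate. Since $U_i$ and $P_i$ are periodic,
\[
\int\frac{J_i}{D_iP_i}\,dx=-FL\le0 .
\]
{\it Each state therefore has a point $x_i$ at which $J_i(x_i)\le0$.} Let $y_i(x)\in[0,L)$ be $x-x_i$ modulo $L$. Write $a_i^{\rm out}=\sum_ja_{ij}$ and $a_i^{\rm in}=\sum_ja_{ji}$, so that $J_i'=a_i^{\rm in}-a_i^{\rm out}$.

Let $\phi$ be an increasing $C^1$ function on $[0,L]$, and integrate by parts from $x_i$ to $x_i+L$. The boundary term $J_i(x_i)(\phi(L)-\phi(0))$ is not positive, so
\begin{equation}
\int J_i\,\phi'(y_i)\,dx\le\int\phi(y_i)\,(a_i^{\rm out}-a_i^{\rm in})\,dx .
\label{cut}
\end{equation}
This bounds a mechanical flux by a chemical one.

\subsection{The lower bound}

Fix $\tau>0$. For $-\tau\le s\le\tau$ define the even functions
\[
u(s)=\sqrt{Dk(\cosh\tau-\cosh s)},\qquad w(s)=\lambda-\frac{2u(s)}D>0,
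\]
and put
\begin{equation}
y(s)=\int_{-\tau}^s\frac{1+e^{z}}{2w(z)}\,dz,\qquad \phi=\frac{s+e^s-1}2 .
\label{param}
\end{equation}
By Eqn. (\ref{lambda}), $y(\tau)=L$. We may thus regard $s$, $u$, $w$ and $\phi$ as functions of $y\in[0,L]$. They satisfy
\begin{equation}
\frac{d\phi}{dy}=w=\lambda-\frac{2u}D,\qquad \frac{u^2}D+k(\cosh s-1)=\mu .
\label{HJ}
\end{equation}

Two elementary inequalities are needed. The first is
\begin{equation}
\frac{2uJ_i}{D}\le\frac{J_i^2}{D_iP_i}+\frac{u^2P_i}{D}.
\label{young}
\end{equation}
For the second, note that $\Psi$ lies above its tangent plane at $(e^s,1)$:
\[
\Psi(a,b)\ge a(s+1-e^{-s})-b(s+e^s-1).
\]
Rearranged, this reads
\begin{equation}
\phi\,(a-b)\le\tfrac12\Psi(a,b)+(\cosh s-1)\,a .
\label{tangent}
\end{equation}
For $a>0$, equality holds only when $b=e^{-s}a$.

In state $i$, evaluate $s,u,\phi$ at $y_i(x)$. Using Eqns. (\ref{HJ}), (\ref{cut}), (\ref{young}) and (\ref{tangent}) in turn, together with $a_i^{\rm out}\le kP_i$, we get
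\begin{align}
\lambda v&=\sum_i\int J_i\left(\phi'+\frac{2u}D\right)dx\nonumber\\
&\le\sum_i\int\left[\phi\,(a_i^{\rm out}-a_i^{\rm in})+\frac{2uJ_i}D\right]dx\nonumber\\
&\le\sum_i\int\left[\frac{J_i^2}{D_iP_i}+\frac12\Psi(a_i^{\rm out},a_i^{\rm in})
+\left(\frac{u^2}D+k(\cosh s-1)\right)P_i\right]dx\nonumber\\
&\le\sigma+\mu .
\label{lower}
\end{align}
The last step uses the subadditivity of $\Psi$ and the second identity in Eqn. (\ref{HJ}).

Equality would force $a_i^{\rm out}=kP_i$ and $a_i^{\rm in}=e^{-s}kP_i$ wherever $s\ne0$. This is impossible, because $a_i^{\rm in}/P_i$ is continuous while $s$ jumps from $\tau$ to $-\tau$ at $x_i$. {\it Hence $\sigma>\lambda(\tau)v-\mu(\tau)$ for every motor satisfying Eqn. (\ref{cap}) and every $\tau>0$.}

\subsection{The optimal profile}

The conditions for equality suggest an idealized motor. It slides forward along $[0,L]$ with local mean velocity $u$, and at rate $k$ it jumps from $y(s)$ to the mirror point $y(-s)$. A jump will later be realized as a change of state that shifts the origin $x_i$. Define
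\[
J_*=\frac1{Zw},\qquad P_*=\frac{J_*}{u}\qquad(0<y<L),
\]
with $J_*=0$ outside this interval. Add point masses at the two ends. In the variable $s$ the resulting measure is
\begin{equation}
d\rho=\frac{1+e^s}{2Zuw^2}\,ds+\frac1{Zk\lambda}\left(\frac{\delta_{\tau}}{1-e^{-\tau}}+\frac{\delta_{-\tau}}{e^{\tau}-1}\right).
\label{rho}
\end{equation}
It is finite, since $u$ vanishes like a square root at $\pm\tau$. We choose $Z$ to make it a probability measure. It has two properties:
\begin{equation}
\rho(-S)=\int_Se^{-s}\,d\rho\quad\text{for Borel sets }S,\qquad dJ_*=k(e^{-s}-1)\,d\rho .
\label{balance}
\end{equation}
The first holds because $u$ and $w$ are even. In the interior, the second follows from $dw/ds=k\sinh s/u$ and $(e^{-s}-1)(1+e^s)=-2\sinh s$. At the ends $J_*$ jumps by $\pm1/(Z\lambda)$, which matches the point masses. Thus the outflow is $k\,d\rho$, the inflow is $ke^{-s}d\rho$, and probability is conserved.

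The velocity and dissipation of this profile are
\begin{equation}
v_*=\int_0^LJ_*\,dy=\int u\,d\rho,\qquad
\sigma_*=\int\frac{u^2}D\,d\rho+\frac k2\int s(1-e^{-s})\,d\rho ,
\label{star}
\end{equation}
where integrals against $\rho$ are over $[-\tau,\tau]$. By Eqn. (\ref{balance}),
\[
\int_0^LJ_*\phi'\,dy=k\int\phi\,(1-e^{-s})\,d\rho=\frac k2\int s(1-e^{-s})\,d\rho+k\int(\cosh s-1)\,d\rho .
\]
Adding $(2/D)\int_0^L J_*u\,dy=(2/D)\int u^2d\rho$ and using Eqn. (\ref{HJ}) gives
\begin{equation}
\sigma_*=\lambda v_*-\mu .
\label{equal}
\end{equation}

We next find the range of $v_*$. Substitute $\sinh(s/2)=\sinh(\tau/2)\sin\theta$, so that $u=\sqrt{D\mu}\cos\theta$, and write $\lambda=2\Lambda\sqrt{\mu/D}$. Eqn. (\ref{lambda}) becomes
\begin{equation}
\int_0^{\pi/2}\sqrt{1+\sinh^2(\tau/2)\sin^2\theta}\;\frac{\cos\theta\,d\theta}{\Lambda-\cos\theta}=\sqrt{\frac{kL^2}{2D}} .
\label{Lambda}
\end{equation}
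Its root $\Lambda(\tau)>1$ is continuous and increasing for $\tau\ge0$. The same substitution removes the singularity from Eqn. (\ref{rho}), so $v_*$ and $\sigma_*$ are continuous in $\tau$.

Since $w\ge\lambda-2\sqrt{\mu/D}$, Eqn. (\ref{lambda}) also gives
\begin{equation}
\lambda\le2\sqrt{\mu/D}+(\tau+\sinh\tau)/L .
\label{lamup}
\end{equation}
By Eqn. (\ref{star}), $\sigma_*\ge v_*^2/D$, and Eqn. (\ref{equal}) then yields $\mu/\lambda\le v_*\le D\lambda$. Therefore $v_*\to0$ as $\tau\to0$, and $\liminf v_*\ge kL$ as $\tau\to\infty$. {\it For each $v\in(0,kL)$ there is a largest $\tau$ with $v_*(\tau)=v$, and $v_*>v$ beyond it.}

\section{Construction of Nearly Optimal Motors}

The profile just found is singular and involves a continuum of states. We now approximate it by motors with finitely many states and smooth coefficients.

\subsection{Motors with shifted potentials}

Let $h=L/m$. A \emph{design} consists of smooth $L$-periodic functions $p>0$, $q$, and $a_r\ge0$ for $r=\pm1,\dots,\pm(m-1)$. Think of $p$ as a density, $q$ as its flux, and $a_r(y)$ as the flux of jumps from $y$ to $y-rh$. The reverse flux is $\bar a_r(y)=a_{-r}(y-rh)$. We require
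\begin{equation}
\int p\,dy=1,\qquad q'=\sum_r(\bar a_r-a_r),
\label{design}
\end{equation}
and that $a_r\not\equiv0$ for some $r$ prime to $m$. We also require an open arc $G$, the \emph{gap}, on which $q$ and all the $a_r,\bar a_r$ vanish. The speed and cost of a design are
\[
V=\int q\,dy,\qquad C=\int\frac{q^2}{Dp}\,dy+\frac12\sum_r\int\Psi(a_r,\bar a_r)\,dy .
\]

If $p$ is only non-negative, we can make it positive by passing to
\[
\big((1-\epsilon)p+\epsilon/L,\ (1-\epsilon)q,\ (1-\epsilon)a_r\big).
\]
This multiplies $V$ by $1-\epsilon$, does not increase $C$, and preserves the inequality $\sum_ra_r\le kp$.

Let $0<v<V$ and $F\ge0$. To obtain a periodic potential we put a barrier in the gap. Take a smooth $\chi$ supported in $G$, with $0\le\chi\le1$ and $\chi=1$ on a subarc. For $0\le b<1$ set
\begin{equation}
p_b=\frac{(1-b\chi)p}{\int(1-b\chi)p\,dy}.
\label{pb}
\end{equation}
Outside $G$ we have $p_b\ge p$. As $b\to1$, the integral $R=\int dy/p_b$ diverges, while $M=\int(q/p_b)\,dy$ stays bounded. Define $c$ and $\delta$ by
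\[
cM-\delta R=-DFL,\qquad cV-\delta L=v .
\]
Then $c\to v/V\in(0,1)$, $\delta\to0$, and $\delta^2R=\delta(cM+DFL)\to0$. Put $\tilde q=cq-\delta$ and
\[
U'=-\frac{\tilde q}{Dp_b}-\frac{p_b'}{p_b}-F .
\]
The first equation for $c$ and $\delta$ says exactly that $U$ is periodic.

For states $i,j=0,\dots,m-1$ take $D_i=D$ and
\begin{equation}
U_i(x)=U(x-ih),\qquad k_{ij}(x)=\sum_{r\equiv j-i\ ({\rm mod}\ m)}\frac{c\,a_r(x-ih)}{p_b(x-ih)} .
\label{shift}
\end{equation}
All states communicate, because some active $r$ is prime to $m$. By Eqn. (\ref{design}), the steady-state is $P_i=p_b(x-ih)/m$, with $J_i=\tilde q(x-ih)/m$. The velocity is $\int\tilde q\,dy=v$. Moreover
\[
\int\frac{\tilde q^2}{p_b}\,dy=c^2\int\frac{q^2}{p_b}\,dy-2c\delta M+\delta^2R\le\int\frac{q^2}{p}\,dy+o(1).
\]
By subadditivity, the chemical part of $\sigma$ is at most $c$ times that of $C$. We have shown the following.

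{\it Given a design, any $v\in(0,V)$, any $F\ge0$ and any $\epsilon>0$, there is an $m$-state motor with velocity $v$ and $\sigma\le C+\epsilon$. Its activity is at most $\sum_r\int a_r\,dy$. It satisfies Eqn. (\ref{cap}) if $\sum_ra_r\le kp$.}

\subsection{Discretizing the optimal profile}

Fix $\tau$. Let $m\ge3$ be odd and $N=m-1$. Partition $[0,L]$ into consecutive intervals $K_1,\dots,K_N$ of equal length, and let $S_n=\{s:y(s)\in K_n\}$. Put
\[
\Gamma_{nn'}=k\,\rho\big(S_n\cap(-S_{n'})\big),\qquad q_n=J_*(nL/N)\ \ (0<n<N),\qquad q_0=q_N=0 .
\]
By Eqn. (\ref{balance}), $\Gamma_{n'n}=k\int_{S_n\cap(-S_{n'})}e^{-s}d\rho$. Consequently
\begin{equation}
\sum_{n'}\Gamma_{nn'}=k\rho(S_n),\qquad q_n-q_{n-1}=\sum_{n'}(\Gamma_{n'n}-\Gamma_{nn'}),\qquad \Gamma_{n'n}\le e^\tau\Gamma_{nn'} .
\label{Gamma}
\end{equation}
Jensen's inequality gives
\begin{equation}
\frac12\sum_{n\ne n'}\Psi(\Gamma_{nn'},\Gamma_{n'n})\le\frac k2\int s(1-e^{-s})\,d\rho .
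\label{chem}
\end{equation}

Now divide the circle into $m$ cells of length $h$. On the $n$th cell $[(n-1)h,nh)$, for $n\le N$, define:
\begin{itemize}
\item $p=\rho(S_n)/h$;
\item $q$ linear from $q_{n-1}$ to $q_n$;
\item $a_r=\Gamma_{n,n-r}/h$ if $1\le n-r\le N$, and $a_r=0$ otherwise.
\end{itemize}
On the last cell let all these functions vanish. By Eqn. (\ref{Gamma}), they satisfy Eqn. (\ref{design}) almost everywhere, and $\sum_ra_r\le kp$. The point mass at $\tau$ gives $\Gamma_{N1}>0$. Hence $a_{m-2}\not\equiv0$, and $m-2$ is prime to $m$. The chemical cost is the left side of Eqn. (\ref{chem}).

For the mechanical cost, let $P^N=N\rho(S_n)/L$ on $K_n$, and let $J^N$ interpolate linearly the values $q_n$ at the points $nL/N$. Then
\[
\int q\,dy=\frac Nm\int_0^LJ^Ndy,\qquad \int\frac{q^2}p\,dy=\left(\frac Nm\right)^2\int_0^L\frac{(J^N)^2}{P^N}\,dy .
\]
On $(0,L)$ we have $J^N\to J_*$ and $P^N\to P_*$ pointwise. Also $0\le J^N\le\sup J_*$ and $P^N\ge\inf P_*>0$. By dominated convergence, the two expressions tend to $v_*$ and $\int u^2d\rho$ as $m\to\infty$.

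Finally, make $p$ positive as in Section 3.1. Then convolve $p$, $q$ and the $a_r$ with a smooth probability density $\zeta$ supported in $(-h/4,h/4)$. Convolution preserves the speed and all the linear relations and inequalities above. It leaves the gap $G=(-3h/4,-h/4)$. It does not increase the cost, since $q^2/p$ and $\Psi$ are convex. {\it So for every $\epsilon>0$ there is a design with $\sum_ra_r\le kp$, $|V-v_*(\tau)|<\epsilon$ and $C<\sigma_*(\tau)+\epsilon$.}

Given $v\in(0,kL)$, let $\tau$ be the largest root of $v_*(\tau)=v$. Apply the construction at $\tau'>\tau$, where $v_*(\tau')>v$, and let $\tau'\downarrow\tau$. Section 3.1 then provides motors with velocity exactly $v$ and
\[
\limsup\sigma\le\sigma_*(\tau)=\lambda(\tau)v-\mu(\tau).
\]
Comparison with Eqn. (\ref{lower}) shows that this $\tau$ attains the maximum in Eqn. (\ref{Sigma}), and that $\Sigma(v)$ is the infimum. This proves (I), apart from the bound $v<kL$, which follows from the next section.

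\section{Motors with a Given Number of States}

Take $\phi(y)=y$ in Eqn. (\ref{cut}) and sum over the states:
\[
v\le\sum_{i\ne j}\int(a_{ij}-a_{ji})_+\,(y_i-y_j)\,dx ,
\]
where $(\cdot)_+$ is the positive part. Let $d_{ij}\in[0,L)$ be $x_j-x_i$ modulo $L$. The difference $y_i-y_j$ is congruent to $d_{ij}$ and is less than $L$, so it is at most $d_{ij}$. Hence
\[
v\le\sum_{i\ne j}B_{ij}d_{ij},\qquad B_{ij}=\int(a_{ij}-a_{ji})_+\,dx .
\]

Since $J_i$ is periodic, $\sum_j(B_{ij}-B_{ji})=0$ for each $i$. Thus $B_{ij}$ is a circulation, and it is a non-negative combination of unit flows around simple directed cycles. Around a cycle of length $n\le m$, the sum of the $d_{ij}$ is a multiple of $L$ and is less than $nL$. It is therefore at most $(n-1)L\le n\ell$. With $B=\sum_{i\ne j}B_{ij}$ we obtain
\begin{equation}
v\le\ell B\le\ell A .
\label{speed}
\end{equation}
Under Eqn. (\ref{cap}) we have $A\le k$, so $v<kL$.

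For each $x$ and each pair of states, order the two one-way fluxes by size. Summed over pairs and integrated, the larger ones total $(A+B)/2$ and the smaller ones $(A-B)/2$. By Jensen's inequality, the chemical part of $\sigma$ is at least
\[
\Psi\left(\frac{A+B}2,\frac{A-B}2\right)=2B\artanh\frac BA .
\]
This increases with $B$ and decreases with $A$. The mechanical part is at least $v^2/D$, and the lower bound (\ref{act}) follows.

To approach it, choose $V\in(v,\ell A)$. With $\zeta$ as in Section 3.2, extended periodically, take $p=\zeta*\mathbf 1_{[0,\ell]}/\ell$ and $q=Vp$. Let the only jumps be
\[
a_{m-1}(y)=\tfrac12(A+V/\ell)\,\zeta(y-\ell),\qquad a_{1-m}(y)=\tfrac12(A-V/\ell)\,\zeta(y).
\]
Eqn. (\ref{design}) holds, and there is a gap between $\ell$ and $L$. The speed is $V$, the total jump flux is $A$, and the cost is the expression (\ref{act}) with $V$ in place of $v$. Making $p$ positive, applying Section 3.1 and letting $V\downarrow v$ completes the proof of (III).

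{\it In particular, for the two-state equations of \cite{Q} the sharp form of Eqn. (\ref{jensen}) is}
\[
\sigma\ge\frac{v^2}D+\frac{4v}L\artanh\frac{2v}{LA}.
\]

\section{Efficiency in Several Limiting Cases}

\subsection{Limit of slow movement}

In Eqn. (\ref{Sigma}) write $\mu=\xi v^2$. Then
\[
\frac{\Sigma(v)}{v^2}=\max_{\xi>0}\left\{2\Lambda\sqrt{\xi/D}-\xi\right\},
\]
where $\Lambda$ is evaluated at $\mu=\xi v^2$. Since $\Lambda$ increases with $\mu$, the ratio $\Sigma(v)/v^2$ is non-decreasing in $v$ and is at least $\Lambda(0)^2/D$. Conversely, Eqn. (\ref{equal}) gives
\begin{equation}
\sigma_*=2\Lambda(\tau)\sqrt{\mu/D}\;v_*-\mu\le\Lambda(\tau)^2v_*^2/D .
\label{small}
\end{equation}
Letting $\tau\to0$ and using Section 3, we see that the supremum of $\eta$ is $\Lambda(0)^{-2}$.

Put $\Lambda(0)=1/\cos\omega$. At $\tau=0$ the integral in Eqn. (\ref{Lambda}) is elementary:
\[
\int_0^{\pi/2}\frac{\cos\theta\,d\theta}{\Lambda-\cos\theta}
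=\frac{2\Lambda}{\sqrt{\Lambda^2-1}}\arctan\sqrt{\frac{\Lambda+1}{\Lambda-1}}-\frac\pi2
=\frac{\pi-\omega}{\sin\omega}-\frac\pi2 .
\]
This gives Eqn. (\ref{omega}) and the first part of (II). {\it Equivalently, a motor with Stokes efficiency $\eta$ must somewhere leave one of its states at a rate of at least}
\[
\frac{2D}{L^2}\left(\frac{\pi-\arccos\sqrt\eta}{\sqrt{1-\eta}}-\frac\pi2\right)^2 .
\]
For $\eta=1/2$ this is $\pi^2(3\sqrt2-2)^2D/(8L^2)\approx6.2\,D/L^2$.

\subsection{Slow movement with a single fuel}

The motors of Section 3 need not obey Hill's condition. We now modify them so that they do, using Thomson's principle from the theory of electric networks \cite{DSn}. Let $F=0$.

Take a design from Section 3.2 with small $\tau$ and with $e^{-2\tau}k$ in place of $k$. By Eqn. (\ref{small}), we can arrange that $V^2/(DC)$ exceeds any given number below $\cos^2\omega$. Let $j_r=a_r-\bar a_r$, and let $c_r$ be the logarithmic mean of $a_r$ and $\bar a_r$, taken as zero where both vanish. Then $\Psi(a_r,\bar a_r)=j_r^2/c_r$. Eqn. (\ref{Gamma}) gives $c_r\le e^\tau a_r$, so $\sum_rc_r\le e^{-\tau}kp$.

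With $p_b$ from Eqn. (\ref{pb}), let the periodic function $\psi$ minimize
\[
\int Dp_b\psi'^2\,dy+\frac12\sum_r\int c_rz_r^2\,dy,\qquad z_r(y)=\psi(y)-\psi(y-rh)+rh .
\]
A minimizer exists in $H^1$, since the functional is convex and coercive modulo constants. Call the minimum $E$. The trial function $\psi=0$ bounds $E$ independently of $b$. Put $\hat q=-Dp_b\psi'$ and $\hat\jmath_r=c_rz_r$. The Euler--Lagrange equation is $\hat q'=-\sum_r\hat\jmath_r$, and it shows that $\psi$ is $C^2$.

Both $(q,j)$ and $(\hat q,\hat\jmath)$ satisfy $q'=-\sum_rj_r$ and $j_{-r}(y-rh)=-j_r(y)$, and neither has jumps that cross the gap. For any such pair, two integrations by parts give
\begin{equation}
-\int\psi'q\,dy+\frac12\sum_r\int z_rj_r\,dy=\frac12\sum_rrh\int j_r\,dy=\int q\,dy-Lq_G ,
\label{thomson}
\end{equation}
where $q_G$ is the constant value of $q$ in the gap. For the original design the right side is $V$, and the Cauchy--Schwarz inequality gives $V^2\le EC$. For the new pair the left side is $E$, so $\int\hat q\,dy=E+L\hat q_G$. Since $\hat q_G^2\int_Gdy/(Dp_b)\le E$, we have $\hat q_G\to0$ as $b\to1$.

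Let $g(z)=z/(1-e^{-z})$, so that $g(z)-g(-z)=z$ and $g(z)/g(-z)=e^z$. For small $\epsilon>0$, use Eqn. (\ref{shift}) with the potential $U=\epsilon\psi-\log p_b$ and with the jump fluxes $c_rg(\epsilon z_r)$ in place of $c\,a_r$. Count each $r$ as a pathway. The steady-state is again $p_b(x-ih)/m$, now with
\[
v=\epsilon(E+L\hat q_G),\qquad \sigma=\epsilon^2E .
\]
Eqn. (\ref{cap}) holds once $\epsilon$ is small enough.

On pathway $r$ from state $i$ to state $j$, the logarithm of the ratio of the rates is $U_i-U_j+\epsilon rh$. After replacing $U_i$ by $U_i-\epsilon ih$, this is Hill's condition with $\Delta\mu=\epsilon L$ and $n=(i+r-j)/m$. Finally,
\[
\liminf_{b\to1}\eta=\liminf_{b\to1}\frac{(E+L\hat q_G)^2}{DE}\ge\frac{V^2}{DC}.
\]
This completes the proof of (II). {\it The constant $\cos^2\omega$ is approached by single-fuel motors operating near equilibrium.}

\subsection{Limits of fast chemistry and of fast diffusion}

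Qian \cite{Q} treated the transport flux in these two limits separately. The function $\Sigma$ connects them. For any $\gamma\in(0,1)$ with $v<(1-\gamma)kL$,
\begin{equation}
\frac{v^2}D+\frac{2v}L\artanh\frac v{kL}\le\Sigma(v)\le\frac{v^2}{\gamma D}+\frac{2v}L\artanh\frac v{(1-\gamma)kL}.
\label{two}
\end{equation}
The left inequality follows from (I) and (III), since $A\le k$ and $\ell<L$. For the right one, insert Eqn. (\ref{lamup}) into Eqn. (\ref{Sigma}). Then maximize $2v\sqrt{\mu/D}-\gamma\mu$ and $(\tau+\sinh\tau)v/L-(1-\gamma)\mu$ separately.

As $k\to\infty$, Eqn. (\ref{two}) gives $\Sigma\to v^2/D$. {\it Qian's bound is thus the limit of infinitely fast chemistry, and it is strictly improved at every finite $k$.} As $D\to\infty$, we get $\Sigma\to(2v/L)\artanh(v/kL)$, the dissipation of a biased random walk with step $L$ and total jump rate $k$.

For the Stokes efficiency, Eqn. (\ref{omega}) gives
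\[
\cos^2\omega\sim\frac{kL^2}{2D}\quad(kL^2/D\to0),\qquad
1-\cos^2\omega\sim\frac{2\pi^2D}{kL^2}\quad(kL^2/D\to\infty).
\]
The left side of Eqn. (\ref{two}), which simply adds the two limiting costs, would give a loss of only $2D/(kL^2)$ in the second case. The true loss is $\pi^2$ times larger. The reason is that with bounded rates the reactions cannot all take place at the end of a stroke, unless the motor waits there.

\section{Future Work}

The infimum in (I) is approached with many states and with high, narrow barriers. For fixed $m$, (III) is exact in terms of the activity, but we have not found the exact optimum under Eqn. (\ref{cap}). For a single fuel, all the lower bounds hold, but we have proved sharpness only for the constant in (II), with $\Delta\mu$ allowed to be small. The optimum at the physiological value of $\Delta\mu$ remains open.

Because (I) does not depend on $m$, it applies directly to any number of motors fixed to a rigid backbone. There $D$ refers to the backbone and $k$ bounds the total reaction rate. It does not apply to the bead-and-spring chain proposed in \cite{Q}, or to a motor pulling a cargo through an elastic link. These systems have several mechanical coordinates, and a substitute for Eqn. (\ref{cut}) is needed.

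\end{document}
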